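# Sharp Sample Complexity of Conditional Gaussian Algorithms for Fokker–Planck Equations in Large Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hybrid algorithm of Chen and Majda recovers the probability density function (PDF) of a conditional Gaussian system with $d$ observed and $n$ hidden variables from $L$ observed trajectories. Chen, Majda and Tong bounded its mean integrated squared error by $O(L^{-4/(4+d)})$. This article shows that a polynomial correction removes the bias and gives the rate $O(L^{-1})$ for every $d$. For turbulent systems with energy-conserving quadratic nonlinearity, it then determines how the required sample size depends on $n$. Uniformly in time, the mean squared total variation error is at most $L^{-1}\exp(\exp(C\sqrt{\log\beta}))$, where $\beta=O(\sqrt n)$ measures the Frobenius norm of one block of the nonlinearity and $C$ does not depend on $n$. The error is therefore dimension free when $\beta$ is bounded, and $\exp(n^{o(1)})$ samples always suffice. The bound is sharp up to the value of $C$: some systems in the class cannot be approximated by any mixture of $\exp(\exp(c\sqrt{\log n}))$ Gaussians.

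**Key words.** Fokker–Planck equation, conditional Gaussian systems, unbiased density estimation, total variation, curse of dimensionality

**AMS subject classifications.** 35Q84, 65C05, 60G35, 62G07, 76F55

## 1. Introduction

The Fokker–Planck equations of turbulent systems have many variables and strongly non-Gaussian solutions, which puts them beyond grid methods and direct Monte Carlo density estimation. Many such systems are conditionally Gaussian. Their state splits into a few observed variables $X\in\mathbb R^d$ and many hidden variables $Y\in\mathbb R^n$, and $Y$ is Gaussian given the path of $X$ [15]. Chen and Majda [9] exploited this by sampling $L$ paths of $X$ and combining a kernel estimate in $X$ with the exact conditional Gaussians in $Y$.

Chen, Majda and Tong [10] analyzed this hybrid algorithm. Their main theorem gives a mean integrated squared error (MISE) of order $L^{-4/(4+d)}$, with a constant involving $\mathbb E\det(R_t)^{-1/2}$, where $R_t$ is the conditional covariance. They also proved that the bound persists in time for systems with energy-conserving quadratic nonlinearity. Block decompositions extend the algorithm to large systems with additional structure [8]. Recently, Moser, Chen and Andreou [16] noted that the mixture estimates each fixed expectation at the Monte Carlo rate, with no explicit dependence on $n$.

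Two questions remain. The first is whether the loss in the exponent can be removed. The second is how many samples are needed to recover the PDF itself when $n$ is large. The MISE cannot answer this, since doubling the variable $Y$ multiplies it by $2^{-n}$. We use the $L^1$, or total variation, distance, which is independent of units and controls the probabilities of all events at once.

Theorem 3.1 answers the first question for smooth systems with nondegenerate additive noise. A corrected estimator, built from the same trajectories, is unbiased and has MISE $O(L^{-1})$. Theorems 3.2 and 3.5 answer the second question for the energy-conserving class. At fixed accuracy, the worst-case number of samples is
$$\exp\big(\exp(\Theta(\sqrt{\log n}))\big).$$
This grows more slowly than $\exp(n^a)$ for every $a>0$, but faster than every polynomial. Under a Frobenius norm condition the number does not depend on $n$ at all. These conclusions about $n$ also hold for the original algorithm (Corollary 3.4).

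Several tools come from earlier work. The correction combines Bismut's integration by parts [3], exponential localization as in Bouchard, Ekeland and Touzi [4], and conditioning, which is known to give the rate $L^{-1}$ in other simulation problems [14]. The passage from weighted $L^2$ to $L^1$ bounds is used in [12], with constants exponential in the dimension. Mixtures over a net serve as reference densities in [18]. We construct the net from Chen–Fliess series, which were used for complexity bounds in [13]. The main new ingredients are estimates for the filter that do not depend on $n$, and matching covering and small-ball bounds for iterated integrals.

Section 2 reviews the models and defines the estimators. Section 3 states the results and Section 4 proves them, with supporting lemmas in the appendix. Sections 5 and 6 contain examples and conclusions.

## 2. Conditional Gaussian systems and algorithms for their PDFs

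### 2.1. The models

In the notation of [10], $X=\mathbf u_{\mathbf I}$, $Y=\mathbf u_{\mathbf{II}}$, $d=N_{\mathbf I}$ and $n=N_{\mathbf{II}}$. The system is
$$\begin{aligned}dX&=[A_0(t,X)+A_1(t,X)Y]\,dt+\Sigma_I\,dW_I,\\ dY&=[a_0(t,X)+a_1(t,X)Y]\,dt+\Sigma_{II}\,dW_{II},\end{aligned}\tag{2.1}$$
with independent Wiener processes and with $Y_0$ Gaussian given $X_0$. We abbreviate it as $du=b(t,u)\,dt+\Sigma\,dW$, where $u=(X,Y)$, and write $p_t$ for the PDF of $u_t$. The norms $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_k$ are the operator, Frobenius and $L^k(\mathbb P)$ norms.

Let $\mathcal F_t$ be generated by $(X_s)_{s\le t}$. Given $\mathcal F_t$, the variable $Y_t$ has the Gaussian density $g_t=\mathcal N(\mu_t,R_t)$, where [15, Chapter 12]
$$d\mu=(a_0+a_1\mu)\,dt+K\,d\nu,\qquad \dot R=a_1R+Ra_1^*+Q-KK^*.\tag{2.2}$$
Here $Q=\Sigma_{II}\Sigma_{II}^*$, $G=\Sigma_I^{-1}A_1$ and $K=RG^*$. The innovation $\nu$, defined by $dX=(A_0+A_1\mu)\,dt+\Sigma_I\,d\nu$, is an $\mathcal F_t$-Wiener process.

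**Assumption 2.1.** The matrix $\Sigma$ is constant and invertible. The coefficients $A_0,A_1,a_0,a_1$ are smooth in $x$. They and each of their $x$-derivatives are continuous and grow at most polynomially in $x$, uniformly in time. The solution is global, and all its moments are bounded on bounded time intervals.

Under this assumption $R_t$ is invertible for $t>0$. The next assumption describes the turbulent systems of [10], with all bounds collected in one number $\kappa$.

**Assumption 2.2.** In (2.1), $\Sigma$ is constant and $b(u)=-\Lambda u+B(u,u)+F$, where $B$ is symmetric bilinear and $u\cdot B(u,u)=0$. For some $\kappa\ge1$,
$$u\cdot\Lambda u\ge\kappa^{-1}|u|^2,\qquad |B(u,v)|\le\kappa|u||v|,\qquad \|\Lambda\|,\ |F|,\ \|\Sigma\|,\ \|\Sigma^{-1}\|\le\kappa .$$
Moreover $Y_0\sim\mathcal N(\mu_0,R_0)$ is independent of $X_0$, and $|\mu_0|$, $\|R_0\|$ and $\mathbb Ee^{|X_0|^2/\kappa}$ are at most $\kappa$. The matrix $R_0$ may be singular.

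Assumption 2.2 implies Assumption 2.1 by the usual energy estimate. It also gives
$$a_1(x)=-\Lambda_{II}+\sum_{j=1}^dx_jB_j,$$
where $\Lambda_{II}$ is the lower right block of $\Lambda$, and the $B_j$ are skew-symmetric with $\|B_j\|\le2\kappa$. Define
$$\beta=2+\max_j\|B_j\|_F\le 2+2\kappa\sqrt n .$$

### 2.2. The hybrid algorithm and its correction

Let $X^1,\dots,X^L$ be independent trajectories of $X$. A superscript $i$ marks quantities computed from $X^i$. With $\mathcal G_\delta$ the density of $\mathcal N(0,\delta I_d)$, the hybrid estimator of [9] is
$$\tilde p_t(x,y)=\frac1L\sum_{i=1}^L\mathcal G_\delta(x-X^i_t)\,g^i_t(y).\tag{2.3}$$

To correct it, fix $t>0$ and put $\tau=\min(t,1)$ and $\phi(s)=(s-t+\tau)_+/\tau$. For $h\in\mathbb R^d$ consider the shifted path $u^h_s=(X_s+\phi(s)h,\,Y_s)$, and set
$$c_h(s)=\Sigma^{-1}\big[(\dot\phi(s)h,0)+b(s,u_s)-b(s,u_s^h)\big],\qquad Z_h=\exp\Big(-\int_0^tc_h\cdot dW-\frac12\int_0^t|c_h|^2ds\Big).$$
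For a multi-index $\alpha$, let
$$H_\alpha=\partial_h^\alpha Z_h\big|_{h=0},\qquad \bar H_\alpha(y)=\mathbb E[H_\alpha\mid\mathcal F_t,\,Y_t=y].$$
With $\omega(x)=2^{-d}e^{-|x|_1}$ and $\operatorname{sgn}(x)^\alpha=\prod_j\operatorname{sgn}(x_j)^{\alpha_j}$, the corrected estimator is
$$\hat p_t(x,y)=\frac1L\sum_{i=1}^L\omega(x-X_t^i)\,g_t^i(y)\sum_{\alpha\in\{0,1\}^d}\operatorname{sgn}(x-X_t^i)^\alpha\,\bar H^i_\alpha(y).\tag{2.4}$$
The width of the kernel does not depend on $L$. Both (2.3) and (2.4) have the $y$-marginal $L^{-1}\sum_ig_t^i$. The estimator (2.4) can take negative values, and passing to its positive part only reduces the errors below.

The correction can be computed from the filter. Let $\mu^h$ and $g_t^h$ come from running (2.2) along $X+\phi h$. Let $\bar Z_h$ be defined like $Z_h$, with $\nu$ in place of $W$ and
$$\Sigma_I^{-1}\big[\dot\phi h+b_I(s,X,\mu)-b_I(s,X+\phi h,\mu^h)\big]$$
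in place of $c_h$, where $b_I$ is the drift of $X$. Bayes' formula gives $g_t\bar H_\alpha=\partial_h^\alpha(\bar Z_hg_t^h)|_{h=0}$. Thus $\bar H_\alpha$ is a polynomial of degree at most $2|\alpha|$. For each trajectory, it suffices to integrate $2^d-1$ differentiated filter equations over $[t-\tau,t]$. The proofs do not use this formula.

## 3. Main theoretical results

### 3.1. MISE of the corrected method

**Theorem 3.1.** *Under Assumption 2.1, $\mathbb E\hat p_t=p_t$ for all $t>0$, and*
$$\mathbb E\|\hat p_t-p_t\|_{L^2}^2\le\frac{4^{-d}}L\,\mathbb E\big[\mathcal W\det(2\pi R_t)^{-1/2}\big],\qquad \mathcal W=\sum_{\alpha\in\{0,1\}^d}H_\alpha^2 .$$
*All moments of $\mathcal W$ are finite. They are bounded in terms of $\tau$, the coefficients and the moments of $u$ on $[t-\tau,t]$.*

By Hölder's inequality, the MISE is $O(L^{-1})$ whenever $\mathbb E\det(R_t)^{-a}<\infty$ for some $a>1/2$. Compared with [10, Theorem 3.1], the bias term and the negative power of the bandwidth are both gone.

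### 3.2. Long time performance in large dimensions

**Theorem 3.2.** *Under Assumption 2.2 there is a constant $C$, depending only on $d$ and $\kappa$, such that for all $t\ge1$ and $L\ge1$,*
$$\mathbb E\|\hat p_t-p_t\|_{L^1}^2\le\frac{\mathcal L(\beta)}L,\qquad \mathcal L(\beta)=\exp\big(\exp(C\sqrt{\log\beta})\big).\tag{3.1}$$
*In addition, $\mathbb E\|\hat p_t-p_t\|_{L^2}^2\le C^n/L$.*

Hence $\varepsilon^{-2}\mathcal L(\beta)$ samples give accuracy $\varepsilon$ at each time $t\geq 1$. If $\beta$ is bounded, this number is independent of $n$, even though the total energy is of order $n$. Below, the constant $C=C(d,\kappa)$ in $\mathcal L$ may increase from one occurrence to the next.

The key fact is that one deterministic density is comparable, on average, with the conditional Gaussians.

**Proposition 3.3.** *Under Assumption 2.2, for each $t\ge1$ there is a deterministic positive PDF $q$ on $\mathbb R^n$ such that*
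$$\mathbb E\Big(\frac{g_t(Y_t)}{q(Y_t)}\Big)^2=\mathbb E\int\frac{g_t^3}{q^2}\,dy\le\mathcal L(\beta).$$

### 3.3. The original estimators

Let $p_t^{Y}$ denote the PDF of $Y_t$.

**Corollary 3.4.** *Under Assumption 2.2, for $t\ge1$ and $\delta=L^{-2/(4+d)}$,*
$$\mathbb E\Big\|\frac1L\sum_{i}g_t^i-p_t^Y\Big\|_{L^1}^2\le\frac{\mathcal L(\beta)}{L},\qquad \mathbb E\|\tilde p_t-p_t\|_{L^1}^2\le\mathcal L(\beta)L^{-4/(4+d)}.$$

### 3.4. Optimality

**Theorem 3.5.** *There is an absolute constant $c>0$ with the following property. Let $d\ge1$ and $\varepsilon>0$. For every sufficiently large $n$, there is a system satisfying Assumption 2.2 with $\kappa=3$ such that*
$$\|p_1^Y-\Gamma\|_{L^1}\ge2-\varepsilon$$
*for every mixture $\Gamma$ of at most $\exp(\exp(c\sqrt{\log n}))$ Gaussian densities on $\mathbb R^n$.*

The weights, means and covariances of $\Gamma$ are arbitrary. The theorem therefore applies to every Gaussian mixture algorithm, and to (2.4) through its marginal. Since $\beta\le2+6\sqrt n$ for these systems, the function $\mathcal L$ in (3.1) is optimal apart from the value of $C$.

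*Remark 3.6.* The estimator (2.4) does not use the law of $X_0$, and among such estimators the rate $L^{-1}$ is optimal. Take $d=1$, $b(u)=-u$, $\Sigma=I$ and $X_0\sim\mathcal N(\vartheta,1)$ with $\vartheta\in\{0,\frac12L^{-1/2}\}$. The two laws of the sample have relative entropy $1/8$, while the two PDFs $p_1$ are at $L^1$ distance at least $cL^{-1/2}$. Le Cam's two-point bound gives the claim.

## 4. Proofs

### 4.1. Finite time MISE

*Proof of Theorem 3.1.* Let $\hat p^{(1)}$ be one summand of (2.4), without the factor $1/L$. For $f\in C_c^\infty(\mathbb R^{d+n})$ and $\alpha\in\{0,1\}^d$, put
$$f_\alpha(z,y)=\int\omega(x-z)\operatorname{sgn}(x-z)^\alpha f(x,y)\,dx .$$
In one dimension, $\omega+(\omega\operatorname{sgn})'$ is the Dirac mass at zero. Applying this in each coordinate gives $f=\sum_\alpha(-1)^{|\alpha|}\partial_z^\alpha f_\alpha$. By conditioning and Lemma A.1,
$$\mathbb E\int f\hat p^{(1)}=\sum_\alpha\mathbb E[f_\alpha(u_t)H_\alpha]=\sum_\alpha(-1)^{|\alpha|}\mathbb E\,\partial_z^\alpha f_\alpha(u_t)=\mathbb Ef(u_t).$$
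So the estimator is unbiased, and its MISE is at most $L^{-1}\mathbb E\int(\hat p^{(1)})^2$.

The functions $\omega\operatorname{sgn}^\alpha$ are orthogonal in $L^2(\mathbb R^d)$, each with squared norm $4^{-d}$. Jensen's inequality gives
$$\mathbb E\int(\hat p^{(1)})^2=4^{-d}\sum_\alpha\mathbb E\big[g_t(Y_t)\bar H_\alpha(Y_t)^2\big]\le4^{-d}\,\mathbb E[g_t(Y_t)\mathcal W].$$
Finally $g_t\le\det(2\pi R_t)^{-1/2}$. The moment bounds are in Lemma A.1. ∎

### 4.2. A reference density for the filter

In Sections 4.2 and 4.3 and Appendix B, Assumption 2.2 holds, and positive constants $c,C$ depend only on $d$ and $\kappa$. Put $\lambda=1/\kappa$.

Since the $B_j$ are skew-symmetric, the flow of $a_1(X)$ from time $r$ to time $s$ has singular values in $[e^{-\kappa(s-r)},e^{-\lambda(s-r)}]$. Let $P$ solve the covariance equation without the observation term:
$$\dot P=a_1P+Pa_1^*+Q,\qquad P_0=R_0 .$$
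Variation of constants gives
$$R_s\preceq P_s\preceq CI\quad(s\ge0),\qquad P_t\succeq cI\quad(t\ge1).\tag{4.1}$$

Since $A_1$ is affine in $x$, the ranges of all the matrices $A_1(x)^*$ lie in a fixed subspace $\mathbb V\subset\mathbb R^n$ of dimension at most $d(d+1)$. For a terminal time $t$ and a small $\gamma=\gamma(\kappa)\in(0,1]$, define
$$w(s)=(1+\gamma(t-s))^{-2},\qquad \rho^2=1+\int_0^tw|X_s|^2ds,\qquad \ell_s=\log\frac{\det P_s}{\det R_s}.$$
The following estimates are proved in Appendix B.

**Lemma 4.1.** *For every $t>0$:*

(a) $\ell_t+\int_0^tw\|K_s\|_F^2\,ds\le C\rho^{3/2}$.

(b) $\mathbb E\exp\big(c(\rho^2+|X_t|^2+|\mu_t|^2)\big)\le C$.

(c) *There is a continuous $\mathbb V$-valued process $(\xi_s)_{s\le t}$, with $\|\xi_s\|_k\le Ck^{3/2}(1+t-s)$ for all $k\ge2$, such that $\mu_t=\zeta_t$, where*
$$\dot\zeta=a_1\zeta+a_0+(Pa_1^*+Q)\xi,\qquad\zeta_0=\mu_0+R_0\xi_0 .\tag{4.2}$$

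Part (c) expresses $(\mu_t,P_t)$ through a linear ODE whose number of scalar inputs does not depend on $n$. To measure these inputs, put
$$\chi_s=1+|X_s|^2+|\xi_s|^2,\qquad\Theta=w(0)^2\chi_0+\int_0^tw^2\chi_s\,ds .$$
For an integer $m\ge2$, let $\mathcal S_m$ be the deterministic set of all pairs $(\zeta_t,P_t)$ generated by continuous paths $(X,\xi)$ in $\mathbb R^d\times\mathbb V$ with $\rho\le m$ and $\Theta\le m^6$.

**Lemma 4.2.** *Let $\epsilon\in(0,1)$. In the norm $|\zeta|+\|P\|_F$, the set $\mathcal S_m$ is covered by at most $\exp(\Psi m^{3/2})$ sets of diameter at most $\epsilon$. Here $\Psi=\exp(C\sqrt{\log\beta})$, and $C$ may also depend on $\epsilon$.*

*Proof.* **Step 1: a linear system.** Write $P=P^0+D$, where $P^0$ is the solution for $X\equiv0$. With an extra coordinate $\iota\equiv1$, the vector $z=(\iota,P^0,D,\zeta)$ solves
$$\begin{aligned}\dot\iota&=0,\qquad \dot P^0=-\Lambda_{II}P^0-P^0\Lambda_{II}^*+\iota Q,\\ \dot D&=a_1D+Da_1^*+\textstyle\sum_jX_j(B_jP^0+P^0B_j^*),\\ \dot\zeta&=a_1\zeta+\iota(a_0+Q\xi)+(P^0+D)a_1^*\xi .\end{aligned}\tag{4.3}$$
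Let $T=C_0\log(m\beta)$ with $C_0$ large, $s_0=(t-T)_+$ and $M=\beta(1+T)^4m^6$. The constraints on $\rho$ and $\Theta$ give
$$\int_{s_0}^t(1+|X|)\,ds\le2(1+T)^{3/2}m,\qquad\int_{s_0}^t\chi\,ds\le M/\beta .\tag{4.4}$$
Use the norm $\|z\|=|\iota|+\|P^0\|+\|D\|_F/\beta+|\zeta|/M$.

System (4.3) has the form $\dot z=\sum_iv_i(s)T_iz$, with fixed operators $T_i$ whose number is bounded in terms of $d$. The terms are of two kinds. In the first, $v_i$ is $1$ or $X_j$, and $\|T_i\|\le C$. The second kind makes up the forcing of $\zeta$. There $v_i$ is a monomial of degree at most two in $X$ and in orthonormal coordinates of $\xi\in\mathbb V$, so $|v_i|\le\chi$, and $\|T_i\|\le C\beta/M$. By (4.4),
$$\int_{s_0}^t\sum_i|v_i|\,\|T_i\|\,ds\le A:=C(1+T)^{3/2}m .$$

Now solve (4.3) line by line on a subinterval of $[s_0,t]$, starting from any vector of norm one. Since the flow of $a_1$ contracts, we get $\|P^0\|\le C$, then $\|D\|_F\le C\beta A$, and then $|\zeta|\le CMA$. After enlarging $A$ by a constant factor, all propagators of (4.3) within $[s_0,t]$ have norm at most $A$.

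**Step 2: the state at time $s_0$.** Suppose $t>T$. By (4.1), the forcing terms of $D$ and $\zeta$ along the actual solution are at most $C\beta\chi$. Hence
$$\|D_{s_0}\|_F+|\zeta_{s_0}|\le C\beta\Big(e^{-\lambda s_0}\chi_0+\int_0^{s_0}e^{-\lambda(s_0-s)}\chi_s\,ds\Big)\le CM .$$
Replace $z_{s_0}$ by the deterministic vector $(1,P^0_{s_0},0,0)$. This changes $D_s$ by at most $CMe^{-2\lambda(s-s_0)}$. By (4.4), it changes $\zeta_t$ by at most $CM^2e^{-\lambda T}$. For large $C_0$, the total change in $(\zeta_t,P_t)$ is at most $\epsilon/4$.

If $t\le T$, then $z_{s_0}=(1,R_0,0,\mu_0+R_0\xi_0)$ with $|\xi_0|\le M$, and we round $\xi_0$ to a grid of mesh $c\epsilon$ in $\mathbb V$. In both cases, at the cost of an error $\epsilon/4$, the state $z_{s_0}$ belongs to a fixed set of at most $M^C$ vectors of norm at most $C$.

**Step 3: counting.** Apply Lemma A.3 to the propagator over $[s_0,t]$, with accuracy $c\epsilon/M$. Together with Step 2, this covers $\mathcal S_m$ by sets of diameter at most $\epsilon$. The logarithm of their number is at most
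$$C\log M+A\exp\big(C\sqrt{\log(AM)}\big)\le m\exp\big(C\sqrt{\log m}+C\sqrt{\log\beta}\big).$$
Since $\exp(C\sqrt{\log m})\le C'\sqrt m$ and $\beta\geq2$, the lemma follows. ∎

*Proof of Proposition 3.3.* Lemma 4.1(b), applied at each terminal time, and Lemma 4.1(c) give $\|\chi_s\|_k\le Ck^3(1+t-s)^2$. Hence $\|\Theta\|_k\le Ck^3$, so $\mathbb E\exp(c\Theta^{1/3})\le C$. The random integer $\mathsf m=\lceil\rho+\Theta^{1/6}\rceil\geq2$ therefore satisfies
$$\mathbb Ee^{c\mathsf m^2}\le C,\qquad(\mu_t,P_t)\in\mathcal S_{\mathsf m}.\tag{4.5}$$

All covariances in $\mathcal S_m$ are at least $cI$, by (4.1). Choose $\epsilon$ accordingly in Lemma A.2. By Lemma 4.2, $\mathcal S_m$ contains an $\epsilon$-net of at most $\exp(\Psi m^{3/2})$ points. Let $q_m$ be the average of the Gaussian densities with these means and covariances, and put $q=\sum_{m\ge2}2^{1-m}q_m$.

Since $R_t\preceq P_t$, we have the pointwise bound $g_t\le e^{\ell_t/2}\mathcal N(\mu_t,P_t)$. Keep in $q$ only the component of $q_{\mathsf m}$ nearest to $(\mu_t,P_t)$. Lemmas A.2 and 4.1(a) give
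$$\int\frac{g_t^3}{q^2}\le2e^{3\ell_t/2}\,4^{\mathsf m}\exp(2\Psi\mathsf m^{3/2})\le\exp(C\Psi\mathsf m^{3/2}).$$
By Young's inequality, $C\Psi\mathsf m^{3/2}\le c\mathsf m^2+C'\Psi^4$. Now (4.5) bounds the expectation by $C\exp(C'\Psi^4)\le\mathcal L(\beta)$. ∎

### 4.3. Long time result

*Proof of Theorem 3.2.* We first bound the weights. The vector $\partial_{x_j}b(u)$ is affine in $u$. Its $Y$-part is $((\partial_jA_1)Y,B_jY)$, a linear map of Frobenius norm at most $C\beta$. The rest is at most $C(1+|X|)$.

Given $\mathcal F_s$, we have $Y_s\sim\mathcal N(\mu_s,R_s)$. So (4.1) and Lemma 4.1(b) give $\|\partial_{x_j}b(u_s)\|_k\le C_k\beta$. The second $x$-derivatives of $b$ are bounded, and the higher ones vanish. Also $c_0=0$, and $c_h$ is supported in $[t-1,t]$. By the Burkholder–Davis–Gundy inequality, the first derivatives of $\log Z_h$ at zero have $L^k$ norm at most $C_k\beta$, and the higher ones at most $C_k\beta^2$. Therefore
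$$\|H_\alpha\|_k\le C_{k,\alpha}\,\beta^{|\alpha|}.\tag{4.6}$$

Since $\omega(x)q(y)$ is a PDF, the Cauchy–Schwarz inequality and unbiasedness give
$$\mathbb E\|\hat p_t-p_t\|_{L^1}^2\le\mathbb E\int\frac{(\hat p_t-p_t)^2}{\omega q}\le\frac1L\,\mathbb E\int\frac{(\hat p^{(1)})^2}{\omega q}.\tag{4.7}$$
We have $\omega(x-X_t)\le e^{|X_t|_1}\omega(x)$. By the Jensen and Hölder inequalities, the last expectation is at most
$$2^d\,\mathbb E\Big[e^{|X_t|_1}\frac{g_t(Y_t)}{q(Y_t)}\mathcal W\Big]\le2^d\,\big\|e^{|X_t|_1}\big\|_4\,\Big\|\frac{g_t(Y_t)}{q(Y_t)}\Big\|_2\,\|\mathcal W\|_4 .$$
Lemma 4.1(b), Proposition 3.3 and (4.6) now prove (3.1).

For the MISE, (4.1) gives $\det(2\pi R_t)^{-1/2}\le C^ne^{\ell_t/2}$. Lemma 4.1 and (4.6) give $\mathbb E[\mathcal We^{\ell_t/2}]\le C\beta^{2d}\le Cn^d$. Apply Theorem 3.1. ∎

*Proof of Corollary 3.4.* The first bound follows from (3.1) by integrating out $x$. For $\delta\le1$,
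$$\int\frac{\mathcal G_\delta(x-X_t)^2}{\omega(x)}\,dx\le C\delta^{-d/2}e^{|X_t|_1}.$$
The argument of (4.7) then gives $\mathbb E\|\tilde p_t-\mathcal G_\delta*p_t\|_{L^1}^2\le\mathcal L(\beta)\delta^{-d/2}/L$, where the convolution is in $x$.

By Lemma A.1 and (4.6), $\partial_{x_j}^2p_t$ is a signed measure of total variation at most $\mathbb E|H_{2e_j}|\le C\beta^2$. The identity $\mathcal G_\delta*p_t-p_t=\frac12\int_0^\delta\mathcal G_s*\Delta_xp_t\,ds$ thus bounds the $L^1$ bias by $C\beta^2\delta$. Substitute $\delta=L^{-2/(4+d)}$. ∎

### 4.4. The lower bound

It suffices to treat $d=1$, since decoupled observed coordinates can be added. Let $dX=-X\,ds+dW_I$ with $X_0=0$. Put $X^{(0)}\equiv1$ and $X^{(1)}=X$. For a word $\mathbf w=(a_1,\dots,a_j)$ in the letters $0$ and $1$, define
$$S^{\mathbf w}=\int_{0<s_1<\dots<s_j<1}X^{(a_1)}_{s_1}\cdots X^{(a_j)}_{s_j}\,ds_1\cdots ds_j .$$
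The next lemma is proved in Appendix C.

**Lemma 4.3.** *There is an absolute positive integer $C_1$ with the following property. Let $k$ be large and $J=C_1k^2$. There are words $\mathbf w_1,\dots,\mathbf w_m$ of length at most $k$, with $2^k/(2k)\le m\le2^{k+1}$, such that $S=(S^{\mathbf w_i})_{i\le m}$ satisfies*
$$\mathbb P\Big(\min_{v\in\mathcal A}|S-v|_\infty\le3e^{-J}\Big)\le\frac Cm$$
*for every set $\mathcal A\subset\mathbb R^m$ of at most $e^m$ points. Here $C$ is absolute.*

We construct a system in which $S$ can be read off from $Y_1$, whereas each single Gaussian accounts for essentially one value of $S$. The use of orthogonal or unitary developments to encode iterated integrals is known from rough path theory [11].

*Proof of Theorem 3.5.* Let $k$ be the largest integer with $e^{100J}\le n$. Then $\exp(c\sqrt{\log n})\le m\le n^{o(1)}$. All limits below are as $n\to\infty$.

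**Step 1: the system.** For each $i\le m$ and each $\delta\in\{0,1/J,\dots,1\}$, take a block $\mathbb R^{k+1}$ with basis $e_0,\dots,e_k$. On this block put $R_0=I+e_0e_0^*$ and
$$B_a=\delta\sum_{j:\ (\mathbf w_i)_j=a}(e_je_{j-1}^*-e_{j-1}e_j^*),\qquad a=0,1 .$$
Repeat each block $M=\lfloor n/(m(J+1)(k+1))\rfloor=n^{1-o(1)}$ times. On the remaining coordinates put $B_a=0$ and $R_0=I$. The matrices $B_a$ are skew-symmetric with norm at most $2$. Hence
$$dY=(-I+B_0+XB_1)Y\,ds+\sqrt2\,dW_{II},\qquad Y_0\sim\mathcal N(0,R_0),$$
together with the equation for $X$, satisfies Assumption 2.2 with $\kappa=3$.

Let $U$ be the time-one flow of $B_0+XB_1$. It is orthogonal, so given $X$, the vector $Y_1$ is centered Gaussian with covariance
$$R_1=I+e^{-2}U(R_0-I)U^*\preceq2I .$$

**Step 2: recovering $S$ from $Y_1$.** In a block $(i,\delta)$, the $(0,|\mathbf w_i|)$ entry of $R_1$ is $e^{-2}\varphi_i(\delta)$, where
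$$\varphi_i(\delta)=(Ue_0)_0\,(Ue_0)_{|\mathbf w_i|}.$$
Expand $U$ in its Picard series. The coefficient of $\delta^{|\mathbf w_i|}$ in $\varphi_i$ is $S^{\mathbf w_i}$. On the event $1+\int_0^1|X|\le k$, whose probability tends to one, the coefficient of $\delta^j$ has modulus at most $(4k)^j/j!$.

Lagrange interpolation at the nodes $l/J$ gives numbers $\alpha_{il}$ such that $\sum_l\alpha_{il}\varphi(l/J)$ is the coefficient of $\delta^{|\mathbf w_i|}$ for every polynomial $\varphi$ of degree at most $J$. They satisfy
$$\sum_{l}|\alpha_{il}|\le\sum_{l=0}^J\frac{(2J)^J}{l!\,(J-l)!}\le(4e)^J\le11^J .$$
On the event above, and for large $k$,
$$\Big|\sum_l\alpha_{il}\varphi_i(l/J)-S^{\mathbf w_i}\Big|\le11^J\sum_{j>J}\frac{(4k)^j}{j!}\le e^{-J}.$$

Define the quadratic form
$$T_i(y)=e^2\sum_l\frac{\alpha_{il}}M\sum_{\text{copies of block }(i,l/J)}y_0\,y_{|\mathbf w_i|}.$$
Its matrix has norm at most $e^211^J/M\le n^{-0.97}$. Given $X$, the variable $T_i(Y_1)$ has mean $\sum_l\alpha_{il}\varphi_i(l/J)$ and variance at most $8n^{-0.94}$. Since $e^{-J}\ge n^{-0.01}$, Chebyshev's inequality shows that $T=(T_i)_{i\le m}$ satisfies
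$$\mathbb P\big(|T(Y_1)-S|_\infty\le2e^{-J}\big)\to1 .\tag{4.8}$$

**Step 3: arbitrary Gaussians.** Let $\Gamma_1,\dots,\Gamma_L$ be Gaussian laws, with $L\le e^m$. Let $\Pi_j$ project onto the span of $\lceil\sqrt n\rceil$ leading eigenvectors of the covariance of $\Gamma_j$. Put
$$E_0=\{y:\ |y|\le2\sqrt n,\ \ |\Pi_jy|\le n^{1/3}\text{ for all }j\}.$$
Since $R_1\preceq2I$, chi-square tail bounds give $\mathbb P(Y_1\notin E_0)\le o(1)+Le^{-cn^{2/3}}\to0$. We claim that there are points $v_j\in\mathbb R^m$ such that, uniformly in $j$,
$$\Gamma_j\big(E_0\cap\{|T-v_j|_\infty>e^{-J}\}\big)\to0 .\tag{4.9}$$

If the $\lceil\sqrt n\rceil$ leading eigenvalues all exceed $n^{1/3}$, Anderson's inequality bounds $\Gamma_j(E_0)$ by the probability that a chi-square variable with $\lceil\sqrt n\rceil$ degrees of freedom is at most $n^{1/3}$. This tends to zero, so any $v_j$ works.

Otherwise, $(I-\Pi_j)y$ has covariance at most $n^{1/3}I$ under $\Gamma_j$. Let $\tilde T_i(y)$ be the value of $T_i$ at the point of the ball $\{|y|\le2\sqrt n\}$ nearest to $(I-\Pi_j)y$. On this ball, $T_i$ is $4n^{-0.47}$-Lipschitz. Hence on $E_0$,
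$$|T_i-\tilde T_i|\le4n^{-0.47+1/3}\le e^{-J}/2 .$$
The Gaussian Poincaré inequality gives $\operatorname{Var}_{\Gamma_j}\tilde T_i\le16n^{-0.94+1/3}$. Take $v_j$ to be the mean of $\tilde T$ under $\Gamma_j$. Chebyshev's inequality and a union bound over $i\le m$ prove (4.9).

Finally, let $E=E_0\cap\{\min_j|T-v_j|_\infty>e^{-J}\}$. By (4.8) and Lemma 4.3, $\mathbb P(Y_1\in E)\to1$. By (4.9), every mixture of the $\Gamma_j$ gives $E$ probability $o(1)$. Both estimates are uniform in the choice of the Gaussians, which proves the theorem. ∎

## 5. Examples

Consider a scalar mean flow exchanging energy with $n$ fluctuation modes:
$$dX=\Big(-d_0X+X\sum_j\gamma_jY_j+F\Big)dt+\sigma_0\,dW_0,\qquad dY_j=(-d_jY_j-\gamma_jX^2)\,dt+\sigma_j\,dW_j .$$
Suppose the $d_j$ and $\sigma_j$ lie in a fixed compact subset of $(0,\infty)$, the quantities $|F|$ and $\sum_j\gamma_j^2$ are bounded, and the initial data are as in Assumption 2.2. Here $\beta=2$. Theorem 3.2 gives an $L^1$ error of at most $CL^{-1/2}$ for the full joint PDF, uniformly in $n$ and in $t\ge1$.

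Now let the mean flow also rotate the $j$th pair of modes at angular speed $\theta_jX$. Then $\beta=2+(2\sum_j\theta_j^2)^{1/2}$. The bound stays dimension free if $(\theta_j)$ is square summable. If $(\theta_j)$ is only bounded, $\exp(n^{o(1)})$ samples still suffice.

## 6. Discussion and Conclusions

The loss in the rate $L^{-4/(4+d)}$ comes from the bias of the kernel, and a polynomial correction removes it. For energy-conserving systems, the dependence on the hidden dimension is controlled by $\beta$. The sample size is independent of $n$ when $\beta$ is bounded, and it is always subexponential. No polynomial bound holds over the whole class, for this or any other Gaussian mixture method.

The results count trajectories and treat the filter equations as solved exactly. They assume nondegenerate additive noise, whereas the finite time theorem of [10] also allows state-dependent noise. The dependence of the constants on $d$ and $\kappa$ has not been optimized, and no numerical tests are reported. Families in which $\|\Lambda\|$ or $\|\Sigma^{-1}\|$ grows with $n$ need a separate analysis.

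## Appendix A. Three lemmas for the upper bounds

**Lemma A.1.** *Under Assumption 2.1, every $H_\alpha$ has finite moments, bounded in terms of $\tau$, the coefficients and the moments of $u$ on $[t-\tau,t]$. For every smooth bounded $f$ with bounded derivatives,*
$$\mathbb E[f(u_t)H_\alpha]=(-1)^{|\alpha|}\,\mathbb E\,\partial_x^\alpha f(u_t).$$

*Proof.* With $W^h=W+\int c_h\,ds$, we have $du^h=b(s,u^h)\,ds+\Sigma\,dW^h$. Stop when $|u^h|$ reaches $N$. Girsanov's theorem and local uniqueness give
$$\mathbb E\big[Z_h;\ \textstyle\sup_{s\le t}|u_s^h|<N\big]=\mathbb P\big(\sup_{s\le t}|u_s|<N\big).$$
Letting $N\to\infty$ shows that $\mathbb EZ_h=1$. Under $\mathbb P^h=Z_h\mathbb P$, the process $W^h$ is then a Wiener process and $u^h$ has the original law of $u$. Therefore
$$\mathbb E[f(u_t)Z_h]=\mathbb Ef(X_t-h,Y_t).\tag{A.1}$$

By Kolmogorov's criterion, $\log Z_h$ has a version that is smooth in $h$, and
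$$\partial^\alpha\log Z_h=-\int\partial^\alpha c_h\cdot(dW^h-c_h\,ds)-\frac12\int\partial^\alpha|c_h|^2ds .$$
The integrands are supported in $[t-\tau,t]$ and grow polynomially in $u^h$. So these variables have all moments under $\mathbb P^h$, uniformly for $|h|\le1$. Since $\partial^\alpha Z_h/Z_h$ is a polynomial in them, we obtain the moment bounds on $H_\alpha$, and also $\sup_{|h|\le1}\mathbb E|\partial^\alpha Z_h|<\infty$ for every $\alpha$. By Taylor's formula, $h\mapsto Z_h$ is smooth near zero with values in $L^1(\mathbb P)$. Differentiate (A.1) at $h=0$. ∎

**Lemma A.2.** *For each $a>0$ there is $\epsilon>0$, independent of $n$, with the following property. If $g=\mathcal N(\mu,P)$ and $g'=\mathcal N(\mu',P')$ satisfy $P'\succeq aI$ and $|\mu-\mu'|+\|P-P'\|_F\le\epsilon$, then $\int g^3/g'^2\le2$.*

*Proof.* After an affine change of variables, $g'=\mathcal N(0,I)$ and $g=\bigotimes_i\mathcal N(m_i,1+r_i)$, with $\sum_i(m_i^2+r_i^2)\le C_a\epsilon^2$. The integral equals
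$$\prod_i(1+r_i)^{-1}(1-2r_i)^{-1/2}\exp\frac{3m_i^2}{1-2r_i}.$$
The terms linear in $r_i$ cancel in its logarithm, which is therefore $O(\sum_i(m_i^2+r_i^2))$. ∎

**Lemma A.3.** *Let $T_1,\dots,T_p$ be operators on a finite-dimensional normed space, and let $A\ge2$ and $0<\epsilon<1$. Consider all controls $v$ on a fixed interval such that $\int\sum_i|v_i|\|T_i\|\le A$ and all forward propagators of $\dot z=\sum_iv_iT_iz$ have norm at most $A$. The propagators over the whole interval are covered by at most*
$$\exp\Big(A\exp\big(C_p\sqrt{\log(A/\epsilon)}\big)\Big)$$
*sets of diameter at most $\epsilon$, where $C_p$ depends only on $p$.*

*Proof.* Normalize $\|T_i\|=1$ and put $k=\lceil\sqrt{\log(10A^3/\epsilon)}\,\rceil$. For each control, split the interval into $N=\lceil Ae^k\rceil$ pieces, on each of which $\int|v|_1\le e^{-k}$.

On one piece, the Picard series expresses the propagator as a sum of products of the $T_i$, with iterated integrals of $v$ as coefficients. The coefficients of the products of length $j$ have total modulus at most $e^{-kj}$. So the terms with $j>k$ contribute at most $2e^{-k(k+1)}$.

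There are at most $(2p)^k$ coefficients with $1\le j\le k$, all in $[-1,1]$. Divide $[-1,1]$ into cells of length at most $(2p)^{-k}e^{-k(k+1)}$, and classify controls by the cells of these coefficients on all $N$ pieces. The logarithm of the number of classes is at most $C_pN(2p)^kk^2\le Ae^{C_p'k}$.

For two controls in one class, the propagators over corresponding pieces differ by at most $5e^{-k(k+1)}$. By telescoping, the full propagators differ by at most
$$5NA^2e^{-k(k+1)}\le10A^3e^{-k^2}\le\epsilon .\qquad∎$$

## Appendix B. Dimension-free estimates for the filter

Let $\Pi$ be the orthogonal projection onto $\mathbb V$. Then $G=G\Pi$ and $\|G\|_F\le C(1+|X|)$. Also $0\le\dot w\le2\gamma w$, $w(t)=1$ and $\int_0^tw\le1/\gamma$.

*Proof of Lemma 4.1(a).* This is a pathwise statement about the Riccati equation. By continuity in $R_0$, we may assume that $R_0$ is invertible. Since $\Pi$ has bounded rank, (2.2) and (4.1) give $0\le\operatorname{tr}(\Pi R)\le C$ and
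$$\frac d{ds}\operatorname{tr}(\Pi R)\le C(1+|X|)-\|\Pi K\|_F^2 .$$
Multiplying by $w$ and integrating by parts gives $\int_0^tw\|\Pi K\|_F^2\le C\rho$. By the Cauchy–Schwarz inequality,
$$\int_0^tw\operatorname{tr}(GK)\,ds=\int_0^tw\operatorname{tr}(G\Pi K)\,ds\le C\rho^{3/2}.\tag{B.1}$$

By (4.1), $Q\succeq c_0P$ for some $c_0=c_0(\kappa)>0$. Since $R^{-1}\succeq P^{-1}$,
$$\dot\ell=-\operatorname{tr}\big(Q(R^{-1}-P^{-1})\big)+\operatorname{tr}(GK)\le-c_0\operatorname{tr}(PR^{-1}-I)+\operatorname{tr}(GK)\le-c_0\ell+\operatorname{tr}(GK).$$
Take $\gamma\le c_0/4$. Since $\ell_0=0$, (B.1) yields $\ell_t+\frac{c_0}2\int_0^tw\ell\le C\rho^{3/2}$.

Put $\Delta=P-R\succeq0$. Then $\operatorname{tr}\Delta\le\|P\|\operatorname{tr}(I-P^{-1}R)\le C\ell$. The skew-symmetric part of $a_1$ does not contribute to $\operatorname{tr}(a_1\Delta)$, so
$$\frac d{ds}\operatorname{tr}\Delta=2\operatorname{tr}(a_1\Delta)+\|K\|_F^2\ge-2\kappa\operatorname{tr}\Delta+\|K\|_F^2 .$$
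Therefore $\int_0^tw\|K\|_F^2\le\operatorname{tr}\Delta_t+2\kappa\int_0^tw\operatorname{tr}\Delta\le C\rho^{3/2}$. ∎

*Proof of Lemma 4.1(b).* Let $\theta(s)=\theta_0w(s)$, where $\theta_0$ is small enough that $M=(I-2\theta R)^{-1}$ satisfies $I\preceq M\preceq2I$. Define
$$\tilde\mu=M\mu,\qquad v=(X,\tilde\mu),\qquad V=\theta\,(|X|^2+\mu\cdot M\mu).$$
By Itô's formula, $dV=\mathcal D\,ds+dN$, where $dN=2\theta(\Sigma_I^*X+K^*\tilde\mu)\cdot d\nu$. Since $\frac d{ds}(\theta M)=\dot\theta M^2+2\theta^2M\dot RM$, the drift is
$$\begin{aligned}\mathcal D={}&\dot\theta|v|^2+2\theta\big[X\cdot(A_0+A_1\mu)+\tilde\mu\cdot(a_0+a_1\mu)\big]+\theta\big[\|\Sigma_I\|_F^2+\operatorname{tr}(K^*MK)\big]\\&+2\theta^2\big[2\tilde\mu\cdot a_1R\tilde\mu+\tilde\mu\cdot Q\tilde\mu-|K^*\tilde\mu|^2\big].\end{aligned}$$
Now use $\Sigma_IK^*=A_1R$ and $\mu+2\theta R\tilde\mu=\tilde\mu$ to obtain
$$\mathcal D+\frac12\frac{d\langle N\rangle}{ds}=\dot\theta|v|^2+2\theta\,v\cdot b(v)+2\theta^2|\Sigma^*v|^2+\theta\big[\|\Sigma_I\|_F^2+\operatorname{tr}(K^*MK)\big].$$

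Energy conservation gives $2v\cdot b(v)\le-\frac32\lambda|v|^2+C$. For $\gamma\le\lambda/8$ and $\theta_0\le\lambda/(8\kappa^2)$, the right side is at most $\theta(-\lambda|X|^2+C+2\|K\|_F^2)$. Integrating and using part (a),
$$V_t+\lambda\theta_0\rho^2-C\rho^{3/2}\le V_0+N_t-\tfrac12\langle N\rangle_t .$$
The exponential of the right side has expectation at most $\mathbb Ee^{V_0}\le C$. The left side is at least $c(\rho^2+|X_t|^2+|\mu_t|^2)-C$. ∎

*Proof of Lemma 4.1(c).* Let $\Phi_{r,s}$ be the flow of $a_1-KG$. Define
$$\eta_r=\int_r^t\Phi_{r,s}^*G_s^*\,d\nu_s,\qquad\xi_s=\int_s^tG_r^*\,(d\nu_r-K_r^*\eta_r\,dr)\in\mathbb V .$$
The process $\eta$ is the adjoint variable of the Bryson–Frazier smoother [5]. Writing $\Phi_{r,s}^*=(\Phi_{0,r}^*)^{-1}\Phi_{0,s}^*$ shows that $\eta$ is continuous and that, pathwise,
$$d\eta=-(a_1-KG)^*\eta\,ds-G^*d\nu .$$
The difference $\Delta=P-R$ satisfies $\dot\Delta=a_1\Delta+\Delta(a_1-KG)^*+PG^*K^*$.

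Put $\zeta=\mu-\Delta\eta+P\xi$. Since $\Delta$ and $P$ are continuously differentiable, the ordinary product rule applies. The $d\nu$ terms cancel because $K+\Delta G^*-PG^*=0$, and the remaining terms give (4.2). Also $\zeta_t=\mu_t$, because $\eta_t=\xi_t=0$.

It remains to bound $\xi$. The Riccati equation gives the standard identity (see [2])
$$\frac d{ds}\big(\Phi_{r,s}^*R_s^{-1}\Phi_{r,s}\big)=-\Phi_{r,s}^*\big(G_s^*G_s+R_s^{-1}QR_s^{-1}\big)\Phi_{r,s}.$$
Hence $\int_r^t\Phi_{r,s}^*G_s^*G_s\Phi_{r,s}\,ds\preceq R_r^{-1}$ for $r>0$. For fixed $r$, the vector $\Pi R_r\eta_r$ is thus an Itô integral whose total quadratic variation is at most $\operatorname{tr}(\Pi R_r)\le C$. It follows that $\|\Pi R_r\eta_r\|_k\le C\sqrt k$.

By part (b), $\|G_r\|_F$ also has $L^k$ norm at most $C\sqrt k$. So $G^*K^*\eta=G^*G\,\Pi R\eta$ has $L^k$ norm at most $Ck^{3/2}$. The Burkholder–Davis–Gundy inequality, whose constant is $O(\sqrt k)$ for continuous martingales, gives $\|\int_s^tG^*d\nu\|_k\le Ck\sqrt{t-s}$. Together these bound $\|\xi_s\|_k$ as claimed. ∎

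## Appendix C. A small-ball estimate for iterated integrals

We use the Carbery–Wright inequality [6, Theorem 8]. It states that for a standard Gaussian vector $z$ in any dimension and a nonzero polynomial $\mathcal P$ of degree at most $D$,
$$\mathbb P\big(|\mathcal P(z)|\le a\|\mathcal P(z)\|_2\big)\le CDa^{1/D}\qquad(a>0),\tag{C.1}$$
with $C$ absolute. It is applied to Malliavin determinants in [17]. Step 1 below is in the spirit of the dimension counts for signature varieties in [1].

*Proof of Lemma 4.3.* **Step 1: rank.** Let $\mathfrak g$ be the free $k$-step nilpotent Lie algebra on generators $\mathbf e_0,\mathbf e_1$, and put $m=\dim\mathfrak g-1$. Witt's dimension formula gives $2^k/(2k)\le m\le2^{k+1}$ for large $k$. By Chen's theorem [7], the iterated integrals of length at most $k$ form an element of the group $\mathbb G=\exp\mathfrak g$ in the truncated tensor algebra, and concatenation of paths corresponds to multiplication.

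Let $\psi(s)=6s(1-s)$ on $[0,1]$, extended by zero. Let $g(x)\in\mathbb G$ be the element obtained from the path $X=x\psi$. Put $F_j(x)=g(x_1)\cdots g(x_j)$, and let $\mathcal Z_j$ be the Zariski closure of the image of this polynomial map. Then $\mathcal Z_j$ is irreducible, and its dimension $r_j$ is the maximal rank of $F_j$.

Both $\mathcal Z_jg(x)$ and $g(x)\mathcal Z_j$ lie in $\mathcal Z_{j+1}$, so $r_{j+1}\ge r_j$. Suppose $r_{j+1}=r_j$. Irreducibility then gives
$$\mathcal Z_jg(x)=\mathcal Z_{j+1}=g(x)\mathcal Z_j\quad\text{for all }x .$$
Hence the closed subgroup $\mathbb H=\{h\in\mathbb G:\mathcal Z_jh=\mathcal Z_j\}$ contains every $g(x)g(0)^{-1}$ and is normalized by every $g(x)$. Its Lie algebra $\mathfrak h$ is invariant under the unipotent maps $\operatorname{Ad}g(x)$, and so under their logarithms $\operatorname{ad}\log g(x)$.

Modulo $[\mathfrak g,\mathfrak g]$ we have $\log g(x)=\mathbf e_0+x\mathbf e_1$. These elements therefore generate $\mathfrak g$, so $\mathfrak h$ is an ideal. It contains $g'(0)g(0)^{-1}$, which equals $\mathbf e_1$ modulo $[\mathfrak g,\mathfrak g]$. Thus $\mathfrak g/\mathfrak h$ is generated by one element, and $\dim\mathfrak h\ge m$. Since $\mathcal Z_j$ contains a coset of $\mathbb H$, we get $r_j\ge m$.

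So $r_j$ increases strictly until it reaches $m$, and $r_m=m$. Choose words $\mathbf w_1,\dots,\mathbf w_m$ for which
$$\mathcal J(x)=\det\big(\partial_{x_j}F_m^{\mathbf w_i}(x)\big)_{i,j\le m}$$
is not the zero polynomial.

**Step 2: integrality.** The coordinate $F_m^{\mathbf w}$ is homogeneous in $x$, of degree equal to the number of ones in $\mathbf w$. An iterated integral over $[0,1]$ of $j$ monomials of degree at most two is the reciprocal of a product of distinct integers not exceeding $3j$. Hence $(3|\mathbf w|)!\,g^{\mathbf w}(x)$ has integer coefficients. A product of factorials divides the factorial of the sum, so $(3k)!\,F_m^{\mathbf w}$ has integer coefficients too. Thus $\mathcal J$ is homogeneous and has a coefficient of modulus at least $((3k)!)^{-m}$.

**Step 3: the random Jacobian.** The functions $\psi_j(s)=\psi(ms-j+1)$, $1\le j\le m$, are orthogonal in the Cameron–Martin space of $X$. Each has squared norm
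$$\int_0^1(\dot\psi_j+\psi_j)^2ds=12m+\frac6{5m}=:\sigma^{-2}.$$
So $X=X^\perp+\sigma\sum_jz_j\psi_j$, where $z$ is standard Gaussian in $\mathbb R^m$ and independent of $X^\perp$.

Condition on $X^\perp$. Then $S=f(z)$ for a polynomial map $f$ of degree at most $k$. The top homogeneous part of $f_i$ is $m^{-|\mathbf w_i|}F_m^{\mathbf w_i}(\sigma z)$, whatever $X^\perp$ is. By Step 2, $\det Df$ has a top-degree coefficient of modulus at least
$$\Big(\frac{(\sigma/m)^k}{(3k)!}\Big)^m\ge e^{-Cmk^2}.$$
The Hermite expansion shows that the Gaussian $L^2$ norm of a polynomial is at least the modulus of each top-degree coefficient. Apply (C.1) with $D=mk$ and $a=(mk)^{-2mk}$. For an absolute positive integer $C_2$, this gives
$$\mathbb P\big(|\det Df(z)|<e^{-C_2mk^2}\big)\le\frac C{mk}.\tag{C.2}$$

**Step 4: volume.** By Bézout's theorem, each point has at most $k^m$ preimages under $f$ at which $Df$ is invertible. The density of $z$ is at most one. For every $v\in\mathbb R^m$, the area formula therefore gives
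$$\mathbb P\big(|f(z)-v|_\infty\le3e^{-J},\ |\det Df(z)|\ge e^{-C_2mk^2}\big)\le\big(6k\,e^{C_2k^2-J}\big)^m .$$
With $C_1=C_2+1$ and $k$ large, this is at most $e^{-2m}$. Sum over $v\in\mathcal A$, add (C.2), and average over $X^\perp$. ∎
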